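\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\pf}[1]{\medskip\noindent\textit{#1}\quad}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{A universal profile with a natural boundary\\ for the Navier--Stokes equations in complex space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider real, freely decaying, space-periodic solutions of the ordinary Navier--Stokes equations, continued to complex values of the space variables. In two dimensions we prove that every solution which is neither a shear flow nor supported on a single Fourier shell develops the same structure at large times. On suitable complex lines its normalized stream function converges to the Eisenstein series $E_2$, a function with a natural boundary. This yields an explicit law for the far dissipation range: if one of the slowest modes has a primitive wave vector, there are wave vectors $k(t)\to\infty$ whose harmonics $nk(t)$ decay exponentially in $n$ with the prefactor $\sigma(n)/\sqrt n$, where $\sigma(n)$ is the sum of the divisors of $n$. The same profile and the same law are obtained in three dimensions, under a condition satisfied by an open dense set of the global regular solutions.
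\end{abstract}

\section{Introduction}

Regular periodic solutions of the Navier--Stokes equations (NSE) are analytic in the space variables \cite{FT}. An exponentially decreasing spectrum was anticipated by von Neumann \cite{vN}, and the far dissipation range has long been interpreted in terms of complex singularities \cite{FM,SSF,Betal}. Their distance from the real domain gives the rate of the exponential and their nature gives its prefactor. The prefactor is usually taken to be a power of the wavenumber, as it would be for a pole or an algebraic branch point.

What a real solution of the NSE looks like far out in complex space is poorly understood. For the Burgers equation the Hopf--Cole transformation shows that the singularities are poles. For incompressible flow the detailed descriptions are numerical, notably for the 2D Euler equations at short times \cite{PMFB}; see \cite{CGSS} for a review. Li and Sinai \cite{LS} analyzed the blow up of special complex-valued solutions. Flows with finitely many Fourier modes have been classified \cite{EHS,KY} (see also \cite{LLZ}). Bardos, Frisch, Pauls, Ray and Titi \cite{BFPRT} showed that complex singularities disappear when the Laplacian is replaced by an exponentially growing symbol. They conjectured a universal law of decay for that modified equation, and contrasted it with ordinary dissipation, for which the rate of decay depends on the solution.

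Here we show that the unmodified equations have a universal structure of their own, and that it is neither a pole nor a branch point. It is the Eisenstein series
\begin{equation}
E_2(\tau)=\cE(\ue^{2\pi\ui\tau}),\qquad
\cE(q)=1-24\sum_{n\ge1}\sigma(n)q^n,\qquad \sigma(n)=\sum_{j\mid n}j,
\end{equation}
which is holomorphic for $\im\tau>0$ and has the real axis as a natural boundary. For \emph{every} 2D flow outside two classical families of solutions of the heat equation, we find complex points $z(t)$, a real vector $p$ and a constant $C\neq0$ such that the stream function satisfies
\[
t^{-2}\,\psi\big(z(t)+\tau p,\,t\big)\longrightarrow C\,E_2(\tau),\qquad t\to\infty,\quad \im\tau>0 .
\]
The flow is exponentially small in the real domain, but at these points it is fully nonlinear. The divisor function can also be seen without leaving the real domain, in ratios of Fourier coefficients. We stress that the natural boundary belongs to the limit. We do not prove that the solution has a natural boundary, or even a singularity, at a given finite time. Corollary~\ref{c:wall} states what does follow for finite times.

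The series $\cE$ enters through Chazy's equation \cite{Chazy}
\begin{equation}
\cE'''=\cE\cE''-\tfrac32\,\cE'^2,\qquad {}'=q\,\frac{d}{dq},
\label{chazy}
\end{equation}
which it satisfies by Ramanujan's identities (see \cite{CA}). Equation \eqref{chazy} is a known similarity reduction of Prandtl's boundary layer equations \cite{CO}. The new point is that solutions of the NSE with no wall, no symmetry and arbitrary data select this reduction and this solution of it.

The mechanism is the following. Far in the complex domain the slowest Fourier mode becomes a strong exponential shear. The remaining modes excite a rapidly growing viscous wave on this shear. A plane wave would not interact with itself, but the fronts of this wave are slightly curved, and its self-interaction is governed by \eqref{chazy}.

Section~\ref{s:exp} continues the long-time expansion of Foias and Saut \cite{FS} into complex space and identifies the wave. In Section~\ref{s:profile} we follow the wave through the nonlinear regime and prove the main theorem. Section~\ref{s:fourier} derives the law for the Fourier coefficients, and Section~\ref{s:3d} treats three dimensions. Open problems are listed in Section~\ref{s:concl}.

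\section{The long-time expansion in the complex domain}
\label{s:exp}

We consider the unforced NSE on $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$, with real initial data of finite energy and zero mean. The viscosity is scaled to one. Until Section~\ref{s:3d} we take $d=2$ and write $u=(-\partial_2\psi,\partial_1\psi)$, where $\psi=\sum_{k\ne0}\hat\psi(k,t)\ue^{\ui k\cdot z}$ solves
\begin{equation}
\partial_t\nabla^2\psi+u\cdot\nabla\,\nabla^2\psi=\nabla^4\psi .
\label{nse}
\end{equation}
We call the flow \emph{degenerate} if its Fourier support lies for all $t>0$ on one line through the origin (a shear flow) or on one circle centered at the origin (a single shell). Degenerate flows solve the heat equation. The letters $c$ and $C$ denote positive constants which may depend on the solution.

We use the following results of Foias and Saut \cite{FS}, valid for $d=2,3$ (see also \cite{FHS}, and \cite{HM} for weak solutions). Every Leray--Hopf solution is eventually regular and has an expansion
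\begin{equation}
u\sim\sum_{n\ge1}u^{(n)}(x,t)\,\ue^{-nt}.
\label{FS}
\end{equation}
The $u^{(n)}$ are real trigonometric polynomials in $x$ and polynomials in $t$. The series solves the NSE formally, and the remainder after $n$ terms is $o(\ue^{-nt})$ in every Sobolev norm. Let $\mathcal R$ be the open set of $H^1$ data with a global regular solution. The \emph{normalization map}, which sends $u_0\in\mathcal R$ to the family of coefficients $\hat u^{(n)}(k,0)$ with $n=|k|^2$, is real analytic and one-to-one. In particular, a regular solution is determined by its expansion.

\subsection{Regrouping the expansion}

Let $\psi\neq0$, let $\Lambda$ be the first index with $u^{(\Lambda)}\neq0$, and let $\kappa$ be any wave vector present in $u^{(\Lambda)}$. We call $\kappa$ a \emph{slowest} wave vector. We have $|\kappa|^2=\Lambda$ and $\ue^{\Lambda t}\hat\psi(\kappa,t)\to c_\kappa\ne0$. With $\kappa^\perp=(-\kappa_2,\kappa_1)$, set
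\[
X=\ui\kappa^\perp\!\cdot z,\qquad Y=\ui\kappa\cdot z-\Lambda t+\ln c_\kappa,\qquad T=\Lambda t .
\]
Then \eqref{nse} becomes
\begin{equation}
(\partial_T-\partial_Y+\Delta)\Delta\psi=[\psi,\Delta\psi],\qquad
\Delta=\partial_X^2+\partial_Y^2,\quad [f,g]=f_Yg_X-f_Xg_Y .
\label{main}
\end{equation}
A term $\ue^{\ui k\cdot z-nt}$ of the expansion is a constant multiple of $\ue^{-\gamma T+aX+bY}$, where
\[
a=k\cdot\kappa^\perp/\Lambda,\qquad b=k\cdot\kappa/\Lambda,\qquad \gamma=n/\Lambda-b .
\]

A term with $|k|^2\neq n$ can only be produced by the nonlinearity. By induction, every pair $(k,n)$ that occurs is therefore a sum of pairs $(k_i,|k_i|^2)$ with $|k_i|^2\ge\Lambda$. For these, $|k_i|^2-k_i\cdot\kappa\ge\frac12|k_i-\kappa|^2$. It follows that
\begin{equation}
\gamma\ge0,\qquad |a|\le C_0\gamma,\qquad b\ge-C_0\gamma ,
\label{cone}
\end{equation}
with $C_0$ depending only on $\kappa$. Terms with $\gamma=0$ have $(k,n)=j(\kappa,\Lambda)$. They do not interact, so only $j=1$ occurs. The expansion of $\psi$ can thus be regrouped as
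\begin{equation}
\psi\sim \ue^Y+\sum_m\varphi_m,\qquad
\varphi_m=\ue^{-\gamma T+aX}f_m,\qquad f_m=\sum_b f_{m,b}(T)\,\ue^{bY}.
\label{series}
\end{equation}
Here $m=(\gamma,a)$ runs over the points of $\Lambda^{-1}\mathbb Z^2$ with $\gamma>0$ and $|a|\le C_0\gamma$. We write $\psi^N$ for the part of \eqref{series} with $\gamma\le N$.

The functions $f=f_m$ and $g=g_m=f_{YY}+a^2f$ satisfy
\begin{equation}
g_{YY}-g_Y+(a^2-\gamma+\partial_T)g-a\ue^Y(g-f)=h,
\label{OS}
\end{equation}
with the source $h=\sum_{m'+m''=m}\big(a''g_{m''}\partial_Yf_{m'}-a'f_{m'}\partial_Yg_{m''}\big)$. The left-hand side is a complex form of the Orr--Sommerfeld operator of the asymptotic suction profile \cite{DR}. In terms of coefficients,
\begin{equation}
\big(D(b)+\partial_T\big)(a^2+b^2)f_b=a\big(a^2+(b-1)^2-1\big)f_{b-1}+h_b,\qquad D(b)=a^2+b^2-b-\gamma .
\label{ladder}
\end{equation}
Since $D$ has at most two zeros, induction on $\gamma$ shows that each $f_m$ has finite degree in $T$. We regard it as a function of $Y$ with values in a finite-dimensional space of polynomials, with norm $|\cdot|$. For large $b$, \eqref{ladder} gives $|f_b|\le Cb^{-2}(|f_{b-1}|+|h_b|)$. Hence, again by induction, each $f_m$ is entire in $Y$. It has period $2\pi\ui\Lambda$.

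We measure its growth by
\[
\chi_m(\theta)=\limsup_{s\to+\infty,\ \theta'\to\theta}\ue^{-s/2}\ln^+|f_m(s+\ui\theta')|,\qquad \mu_m=\max_\theta\chi_m(\theta).
\]
By Cauchy's estimates the derivatives of $f_m$ grow no faster. Let $\chi_m^0$ and $\mu_m^0$ be the maxima of $\chi_{m'}+\chi_{m''}$ and of $\mu_{m'}+\mu_{m''}$ over $m'+m''=m$, an empty maximum being zero. They bound the growth of the source. We call $m$ \emph{primary} if $\mu_m>\mu_m^0$. A \emph{crest} of $m$ is a real number $\theta$ with $a\ue^{\ui\theta}>0$. Modulo $2\pi\Lambda$ there are finitely many crests $\theta_j$.

\begin{proposition}\label{p:ode}
For every $m$,
\begin{equation}
\chi_m(\theta)\le\max\big\{\chi^0_m(\theta),\ 2\,|\re (a\ue^{\ui\theta})^{1/2}|\big\}.
\label{chi}
\end{equation}
If $m$ is primary, then $a\neq0$ and $\mu_m=2|a|^{1/2}$. Moreover, there are an integer $d_0\ge0$ and constants $p_j$, not all zero, such that
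\begin{equation}
f_m=\lambda^{-3/2}\ue^{2\lambda}\,T^{d_0}\big(p_j+o(1)\big),\qquad \lambda=(a\ue^Y)^{1/2},\quad\re\lambda>0,
\label{wave}
\end{equation}
as $\lambda\to\infty$ with $|T|$ comparable to $|\lambda|$, uniformly for $\im Y$ near $\theta_j$.
\end{proposition}

\pf{Proof} If $a=0$, then \eqref{OS} has constant coefficients and $\chi_m\le\chi_m^0$. Let $a\ne0$, $w=2\lambda$ and $p=g-f$. Then \eqref{OS} reads
\[
p_{ww}=p+\frac{p_w+2f_w}{w}+O(w^{-2})(p,f)+\frac{4h}{w^2},\qquad
f_{ww}=-\frac{f_w}{w}+O(w^{-2})(p,f),
\]
where $O(w^{-2})(p,f)$ denotes linear terms with coefficients of that size. The matrix of the first-order system for $(p,p_w,f,f_w)$ is rational in $w$. Its limit at infinity has eigenvalues $1$, $-1$ and $0$. Gronwall's inequality along rays gives \eqref{chi}.

Consider a closed interval of $\theta$ around a crest on which $2|\re(a\ue^{\ui\theta})^{1/2}|>\mu_m^0$. It corresponds to a sector of opening less than $\pi$ in the $w$ plane. In this sector a transformation $I+O(1/w)$ decouples the eigenvalue $1$ from the other two \cite[\S12]{Wasow}. The corresponding component, which is $p+p_w$ to leading order, solves
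\[
v_w=\Big(1+\frac1{2w}+O(w^{-2})\Big)v+\text{source}.
\]
The growth of the other components is at most $\mu_m^0$. Hence $w^{-1/2}\ue^{-w}v$ tends to a polynomial $P_j(T)$. If $P_j=0$, integration from infinity shows that the growth of $v$, and so of $f$, is at most $\mu_m^0$ in the sector. In any case $g=\frac12w^{1/2}\ue^w(P_j+o(1))$, and integrating $f_{YY}+a^2f=g$ gives $f=2w^{-3/2}\ue^w(P_j+o(1))$.

Let $m$ be primary. By \eqref{chi}, a direction in which $\chi_m=\mu_m$ is interior to such an interval. So some $P_j\ne0$, and $\mu_m=2|a|^{1/2}$. Let $d_0$ be the largest degree of the $P_j$. The function $\partial_T^{d_0+1}f$ solves an equation of the same form and has zero limits. Thus the coefficients of the higher powers of $T$ have growth at most $\mu_m^0$, and \eqref{wave} follows.\eop

The next statement is the only place where we use that $\psi$ is real.

\begin{proposition}\label{p:primary}
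A nondegenerate flow has a primary index.
\end{proposition}

\pf{Proof} It is enough to find $m$ with $\mu_m>0$, since such an index with the least $\gamma$ is primary. If $\mu_m=0$, Cauchy's estimates give $|f_b|\le C_\epsilon\epsilon^bb^{-2b}$ for all $\epsilon>0$ and large $b$. Suppose on the other hand that $a\ne0$, that $h_b=0$ for large $b$, and that $f_{b_1+l}\neq0$ for some $b_1$ and all integers $l\geq0$. Then \eqref{ladder} gives $|f_b|\ge c^bb^{-2b}$ along this sequence. So it suffices to find such a nonterminating sequence.

Call a term \emph{basic} if $n=\Lambda$ and \emph{higher} if $n>\Lambda$. The basic terms have $a^2+b^2=1$, and their sum is an exact solution. Therefore the higher part of $f_m$ solves \eqref{ladder} with a source made of products having at least one higher factor. In the rest of the proof $f$ denotes this higher part.

Let $\gamma_1$, $\gamma'$ and $\gamma''$ be the least values of $\gamma$ among, respectively, the higher terms with $a\neq0$, the higher terms with $a=0$, and the basic terms with $a\ne0$. An empty minimum is $\infty$. Since $(-k,n)$ occurs together with $(k,n)$, every term attaining one of these minima has $b\ge0$. Put $\gamma_2=\gamma'+\gamma''$.

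If $\gamma_1=\gamma_2=\infty$, then either all terms are basic or all have $a=0$. The flow is then degenerate, because solutions are determined by their expansions. Hence one of $\gamma_1,\gamma_2$ is finite. Observe that for $a\ne0$ and $\gamma\le\gamma_1$, each product in the source pairs a higher term having $a=0$ with a basic term having $a\neq0$.

\emph{Case $\gamma_1<\gamma_2$.} Take $m=(\gamma_1,a)$ with $a\neq0$ and $f\ne0$. The source vanishes. The lowest exponent $b$ of $f$ thus satisfies $b\ge0$ and $D(b)=0$, that is, $a^2+b^2=n/\Lambda>1$. By \eqref{ladder}, none of $f_b,f_{b+1},\dots$ vanishes.

\emph{Case $\gamma_2\le\gamma_1$.} Now $\gamma'$ is the least $\gamma$ of all the higher terms. The higher part of $f_{(\gamma',0)}$ has no source, so it is a constant multiple of $\ue^{jY}$, with $j^2-j=\gamma'$ and $j>1$. Take a basic term attaining $\gamma''$, with exponents $a\ne0$ and $b_0$. Then $0\le b_0<1$ and $\gamma''=1-b_0$. For $m=(\gamma_2,a)$ the source is a nonzero multiple of $aj(1-j^2)\ue^{b_1Y}$, where $b_1=j+b_0$. Hence $f\ne0$, so $\gamma_1=\gamma_2$ and all exponents of $f$ are nonnegative. A computation gives
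\[
D(b_1-1)=2(j-1)(b_0-1)<0 .
\]
As $D$ is convex and symmetric about $1/2$, we have $D(b_1-l)<0$ for every integer $l$ with $1\le l\le b_1$. Therefore $f_{b_1-l}=0$ for all $l\geq1$, and so $f_{b_1}\ne0$. Since $b_1>1$, the sequence does not terminate.\eop

\subsection{The first wave to become large}

Fix a small $\beta>0$, depending only on $C_0$, and let $T_0$ be a large real number. At points where
\begin{equation}
\re X=\xi T_0,\qquad |\ue^{Y/2}|=\rho T_0,\qquad \im Y=\theta,\qquad |T-T_0|\le1,
\label{points}
\end{equation}
we have $|\varphi_m|\le\exp\big((e_m+o(1))T_0\big)$, where $e_m(\xi,\rho)=-\gamma+a\xi+\mu_m\rho$.

For a primary index, $e_m$ vanishes at $\rho_m(\xi)=(\gamma-a\xi)/(2|a|^{1/2})$. These affine functions of $\xi$ are pairwise distinct, and $\rho_m\ge c\gamma^{1/2}$ for $|\xi|\le\beta$. So we can fix $\xi_*$, with $|\xi_*|<\beta/2$, at which their minimum $\rho_*>0$ is attained by exactly one index $m_*=(\gamma_*,a_*)$. We write $e_*=e_{m_*}$.

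By induction on $\gamma$, every $m$ is a sum of indices $m_i$, each of which is primary or has $\mu_{m_i}=0$, in such a way that $\mu_m\le\sum\mu_{m_i}$. There are $c_1>0$ and a neighborhood $U$ of $(\xi_*,\rho_*)$ in which all such $m_i\neq m_*$ satisfy $e_{m_i}\le-c_1\gamma_i$. If $m_*$ occurs $l$ times in the sum, then
\begin{equation}
e_m\le l\,e_*-c_1(\gamma-l\gamma_*)\quad\text{in }U .
\label{em}
\end{equation}
Consequently, on any compact subset of $U\cap\{e_*<0\}$,
\begin{equation}
e_m\le-c\gamma\ \text{ for all }m,\qquad e_m\le\max\{2e_*,-c_1/\Lambda\}\ \text{ for }m\ne m_* .
\label{gap}
\end{equation}

Away from the crests we can go further. If $\theta$ ranges over a compact set containing no crest of $m_*$, then for some $c>0$
\begin{equation}
-\gamma+a\xi_*+\chi_m(\theta)\rho_*\le-c\gamma\quad\text{for all }m .
\label{offcrest}
\end{equation}
Indeed, by \eqref{chi} and induction it suffices to check this with $\min\{\mu_m,2|\re(a\ue^{\ui\theta})^{1/2}|\}$ in place of $\chi_m$. For large $\gamma$ it then follows from \eqref{cone}. For the finitely many other indices we only need the left-hand side to be negative. If $m$ is not an integer multiple of $m_*$, this follows from \eqref{em}. If $m=lm_*$, it follows from $|\re(la_*\ue^{\ui\theta})^{1/2}|<l|a_*|^{1/2}$.

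\subsection{Validity of the expansion}

We continue the solution in a space variable and treat time as a tangential variable. The tool is a version of the classical method of majorants. For a power series $F=\sum F_{jl}\zeta_1^j\zeta_2^l$ put $\|F\|_r=\sum|F_{jl}|r^{j+l}$; for vectors, add the norms of the components. This norm is submultiplicative and satisfies $\partial_r\|F\|_r=\|\partial_1F\|_r+\|\partial_2F\|_r$. For a scalar it is at most four times the supremum on the polydisc of radius $2r$.

\begin{proposition}\label{p:CK}
Let $\partial_sH=F(s,\zeta,H,\partial_\zeta H)$ be a quasilinear system, polynomial in $H$, with coefficients holomorphic near $[s_-,s_+]\times\{|\zeta_1|,|\zeta_2|\le r_0\}$. Let $A,B,R\geq0$ and $\vartheta>0$ be continuous functions of $s$, and suppose that
\[
\|F\|_r\le A(s)\|H\|_r+B(s)\,\partial_r\|H\|_r+R(s)
\]
for all $r\le r_0$ and all polynomials $H(\zeta)$ with $\|H\|_r\le\vartheta(s)$. Given data $H_-$, define $r(s)$ and $\phi(s)$ by
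\[
r'=-B,\quad r(s_-)=r_0,\qquad \phi'=A\phi+R,\quad \phi(s_-)=\|H_-\|_{r_0}.
\]
If $r>0$ and $\phi<\vartheta$ on $[s_-,s_+]$, then the holomorphic solution with $H(s_-)=H_-$ continues analytically along this interval, and $\|H(s)\|_{r(s)}\le\phi(s)$.
\end{proposition}

\pf{Proof} Project the system and the data on the polynomials of degree at most $J$. The projection does not increase the norms. For the resulting ordinary differential equation, the right derivative of $\|H(s)\|_{r(s)}$ is at most $A\|H\|_{r(s)}+R$ as long as this norm is at most $\vartheta$. So the stated bound holds for every $J$. By the theorems of Montel and Ascoli, a subsequence converges to a solution which is $C^1$ in $s$ and holomorphic in $\zeta$. Such solutions are locally unique \cite{Nishida}. Near each point the limit therefore coincides with the holomorphic solution given by the Cauchy--Kovalevskaya theorem.\eop

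To put \eqref{main} in this form, let $D_\pm=\partial_Y\pm\ui\partial_X$ and $\Psi_0=\psi$. Then \eqref{main} is equivalent to
\begin{equation}
\begin{gathered}
D_+\Psi_0=\Psi_1,\qquad D_-\Psi_1=\Psi_2,\qquad D_+\Psi_2=\Psi_3,\\
D_-\Psi_3=\Psi_3-(\ui\partial_X+\partial_T)\Psi_2+\Psi_1\partial_X\Psi_2-\Psi_3\partial_X\Psi_0 .
\end{gathered}
\label{sys}
\end{equation}
We write $\Psi^N_l$ for the corresponding derivatives of $\psi^N$.

\begin{proposition}\label{p:valid}
Consider a compact set of triples $(\xi,\rho,\theta)$, with $|\xi|\le\beta$ and $\rho>0$, on which $-\gamma+a\xi+\chi_m(\theta)\rho\le-c\gamma$ for all $m$. Let $L>0$. If $N$ and then $T_0$ are large enough, $\psi$ continues analytically, in the direction of increasing $\re Y$, to all the points \eqref{points}. At these points $|\Psi_l-\Psi_l^N|\le\ue^{-LT_0}$ for $l=0,\dots,3$.
\end{proposition}

\pf{Proof} \emph{Step 1: a first domain of analyticity.} We use the method of \cite{FT} in the Wiener algebra. Let $0<v<\sqrt\Lambda$ and $\cN=\sum\ue^{v(t-t_0)|k|}|\hat u(k,t)|$, and let $\cN_1$ be the same sum with an additional factor $|k|$. The modes with $|k|^2<\Lambda$ are $O(\ue^{-\Lambda t})$, so
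\[
\cN'\le\big(\cN-(\sqrt\Lambda-v)\big)\cN_1+C\ue^{-(\Lambda-v\sqrt\Lambda)t}.
\]
This is justified by first replacing $|k|$ with $\min\{|k|,J\}$ in the exponent. If $t_0$ is large, it follows that $\cN\le\min\{\frac12,\sqrt\Lambda-v\}$ for all $t\ge t_0$. Now freeze the weight at a time $t_1$, and solve the Galerkin approximations along the rays $|\arg(t-t_1)|\le\pi/3$. Along these rays $\cN'\le(\cN-\frac12)\cN_1\le0$, so the same bound holds in the whole sector.

Take $\Lambda t_1=(1-8\beta^2)T_0$ and $v$ close to $\sqrt\Lambda$. We find that $\psi$ is holomorphic, and the sum of the moduli of its Fourier terms is bounded, in the region
\[
|T-T_0|\le4\beta^2T_0,\qquad \big|\big(\re X,\ \re(Y+T)\big)\big|\le(1-\beta/10)\,T_0 .
\]

\emph{Step 2: the starting data.} Consider the set
\begin{equation}
|\re X|\le4\beta T_0,\qquad -\beta T_0/4-1\le\re Y\le1,\qquad |T-T_0|\le2\beta^2T_0 .
\label{box}
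\end{equation}
By \eqref{cone}, each $\varphi_m$, and each single term of it, is $O(\ue^{-\gamma T_0/2})$ there, together with its derivatives. We claim that $\psi-\psi^N=O(\ue^{-NT_0/2})$ on the part of \eqref{box} where $|\re Y+\beta T_0/4|\le1$.

On that part $|(\re X,\re(Y+T))|\le(1-\beta/5)T_0$. For $J$ large, the modes $|k|>J$ of $\psi$ therefore contribute $O(\ue^{-NT_0})$. So do those of $\psi^N$, since they have large $b$. For each of the finitely many other modes, the remainder of \eqref{FS} at order $n$ is bounded on the disc $|T-T_0|\le4\beta^2T_0$, and it is $O(\ue^{-nt})$ on the real diameter. By the two-constants theorem it is $O(\ue^{-c_2nT_0})$ on the disc of half the radius, with $c_2>0$ independent of $n$. For $n$ large these remainders are negligible. What is left is a finite sum of terms with $\gamma>N$, and the claim follows.

\emph{Step 3: continuation.} Put $Y=s+\ui\theta$, $X=X_1+T_0\zeta_1$ with $\re X_1=\xi T_0$, and $T=T_0+\beta T_0\zeta_2$. Let $K$ be large and $\varpi=K(1+\ue^{s/2})$. Take as unknowns
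\[
H_l=\Psi_l-\Psi^N_l\quad(l=0,1,2),\qquad H_3=(\Psi_3-\Psi_3^N)/\varpi .
\]
The shear $\ue^Y$ contributes the term $\ue^Y\partial_X(H_2-H_0)/\varpi$ to the last equation. Wherever $\psi^N-\ue^Y$ and its derivatives are $o(1)$, the system for $H$ obtained from \eqref{sys} satisfies the hypothesis of Proposition~\ref{p:CK} with
\[
\vartheta=\frac1{10},\qquad A=C\varpi,\qquad B=\frac1{T_0}\Big(\frac32+\frac CK(1+\ue^{s/2})\Big).
\]
Here $C$ does not depend on $N$ or $K$. The residual consists of the brackets $[\varphi_{m'},\Delta\varphi_{m''}]$ with $\gamma',\gamma''\le N<\gamma'+\gamma''$.

We first apply Proposition~\ref{p:CK} on $[-\beta T_0/4,0]$ with $r_0=\beta$. On this interval $R=O(\ue^{-NT_0/2})$ and $\int B\le\beta/2$. We then apply it on $[0,2\ln(\rho T_0)]$, with a radius $r_1\le\beta/2$ that is small in terms of $c$ and $C_0$. By hypothesis, each $\varphi_m$ and its derivatives are then $O(\ue^{-c\gamma T_0/2})$ on the polydisc of radius $2r_1$. Hence $R=O(\ue^{-cNT_0/2})$. Moreover $\int B\le2C\rho/K+o(1)\le r_1/2$ if $K$ is large. Over the two intervals together, $\int A\le C'T_0$ with $C'$ independent of $N$. It remains to take $N$ large.\eop

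\section{Proof that the limiting profile is $E_2$}
\label{s:profile}

From now on $(\gamma,a)$ stands for $m_*$, and $\lambda_0=|a|^{1/2}\rho_*T_0$. We number the crests so that $|p_0|$ is the largest of the $|p_j|$ in \eqref{wave}, and we choose $X_0$ so that
\[
p_0\,T_0^{d_0}\lambda_0^{-3/2}\,\ue^{-\gamma T_0+aX_0+2\lambda_0}=-24\lambda_0^2/a .
\]
Then $\re X_0=\xi_*T_0+O(\ln T_0)$. Near the crest $\theta_j$ we use the variables
\[
y=Y-2\ln(\rho_*T_0)-\ui\theta_j,\qquad \eta=T-T_0,\qquad S=a(X-X_0)+2(\lambda-\lambda_0),
\]
where $\lambda=\lambda_0\ue^{y/2}$, so that $\lambda^2=a\ue^Y$. We also put
\[
q=(p_j/p_0)\exp\big(S-\tfrac74y-\gamma\eta\big).
\]
For small $y$ and $\eta$, \eqref{wave} now says that
\begin{equation}
\varphi_{m_*}=\ue^Y\big(-24q+o(|\ue^S|)\big),\qquad T_0\to\infty .
\label{first}
\end{equation}
Thus $\ue^Y+\varphi_{m_*}$ matches the first two terms of $\ue^Y\cE(q)$. The following proposition shows that the equation supplies all the others.

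\begin{proposition}\label{p:profile}
Let $\delta>0$ be small enough and $\delta'=\delta^{3/2}$. For every $s_1>0$ there is $\delta_1\in(0,\delta)$ with the following property. For large $T_0$, the function $\psi$ continues analytically, in the direction of increasing $\re S$, to the region
\[
-\delta'T_0\le\re S\le-s_1,\qquad |y|,|\eta|\le\delta_1 .
\]
Uniformly in this region, as $T_0\to\infty$,
\begin{equation}
\Psi_l=\ue^Y\lambda^l\Big((q\partial_q)^l\cE(q)+o(|\ue^S|)+O(l/T_0)\Big),\qquad l=0,\dots,3 .
\label{profile}
\end{equation}
\end{proposition}

\pf{Proof} \emph{Step 1: the rescaled system.} In the new variables $\partial_X=a\partial_S$ and $\partial_Y=\lambda\partial_S+\partial_y$. The bracket becomes
\[
[f,g]=\frac{a}{\lambda+\ui a}\big(f_yD_+g-g_yD_+f\big).
\]
With $\Psi_l=\ue^Y\lambda^lG_l$, the system \eqref{sys} reads
\begin{align*}
\big(\lambda+(-1)^l\ui a\big)\partial_SG_l&=\lambda G_{l+1}-\big(\partial_y+1+\tfrac l2\big)G_l,\qquad l=0,1,2,\\
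(\lambda-\ui a)\,\partial_SG_3&=\frac{\lambda^2}{\lambda+\ui a}\,Q-\big(\partial_y+\tfrac32\big)G_3-\frac1\lambda(\ui a\partial_S+\partial_\eta)G_2,
\end{align*}
where $Q=G_3(\partial_y+1)G_0-G_1(\partial_y+2)G_2$. Solving for the $S$ derivatives, we get
\begin{equation}
\partial_SG_l=G_{l+1}+\cdots\quad(l=0,1,2),\qquad \partial_SG_3=\frac{\lambda^2}{\lambda^2+a^2}\,Q+\cdots .
\label{G}
\end{equation}
The dots are linear in $G$, $\partial_yG$ and $\partial_\eta G$, with holomorphic coefficients of size $O(1/T_0)$ that do not depend on $S$.

\emph{Step 2: the approximate solution.} Let $\tilde G$ be the vector associated in this way with $\tilde\psi=\ue^Y\cE(q)$. It satisfies the first three equations exactly. We have $\tilde G_0=\cE$ and $\tilde G_l=(q\partial_q)^l\cE+O(1/\lambda)$. The residual in the last equation is a holomorphic function of $(q,1/\lambda)$ for $|q|<1$ and large $\lambda$. It has three properties.

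First, it vanishes at $1/\lambda=0$. Indeed, the $y$ derivatives then cancel in $Q$, which equals $\cE\cE'''-2\cE'\cE''$. This is $\cE''''$, by differentiation of \eqref{chazy}. Second, it vanishes at $q=0$, because $\ue^Y$ is a solution. Third, its term linear in $q$ is $O(\lambda^{-2})q$. To see this, insert $f=\ue^{2\lambda-3Y/4}$ in \eqref{OS}. One finds
\[
g=\big(\lambda^2-\lambda+O(1)\big)f,\qquad g_Y=\big(\lambda+\tfrac14+O(\lambda^{-1})\big)g,\qquad g_{YY}=\big(\lambda^2+\lambda+O(1)\big)g .
\]
So the left-hand side of \eqref{OS} is $O(\lambda^2f)$, whereas the last equation in \eqref{G} has been divided by $\ue^Y\lambda^3(\lambda-\ui a)$. Altogether, the residual is
\begin{equation}
O\big(T_0^{-2}|q|+T_0^{-1}|q|^2\big),
\label{res}
\end{equation}
locally uniformly in $|q|<1$.

\emph{Step 3: the data.} Let $\re S=-\delta'T_0$ and $|y|,|\eta|\le2\delta$. These points are of the form \eqref{points}, with $(\xi,\rho)$ within $O(\delta)$ of $(\xi_*,\rho_*)$. Moreover,
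\[
T_0\,e_*(\xi,\rho)=\re S+2\big(|\lambda|-\re\lambda\big)+O(\ln T_0)=\big(-\delta'+O(\delta^2)\big)T_0 .
\]
For small $\delta$ we thus have $e_*\le-\frac34\delta'$. By \eqref{gap}, $e_m\le-\frac32\delta'$ for all $m\ne m_*$. Proposition~\ref{p:valid} shows that the $\Psi_l$ agree with the corresponding derivatives of $\ue^Y+\varphi_{m_*}$, up to $O(\ue^{-5\delta'T_0/4})$. The relation \eqref{wave} may be differentiated, by Cauchy's estimates. In view of \eqref{first}, the error $H=G-\tilde G$ satisfies
\[
\|H\|_\delta=o(\ue^{-\delta'T_0})\quad\text{at }\re S=-\delta'T_0,
\]
where the norm is taken in the variables $\zeta=(y,\eta)$.

\emph{Step 4: the weakly nonlinear range.} Fix $\im S$ and let $s=\re S$ run over $[-\delta'T_0,-s_0]$, with $s_0$ large. All estimates are uniform in $\im S$. In this range $\tilde G=(1,0,0,0)+O(\ue^s+T_0^{-1})$. The leading part of the system for $H$ is therefore
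\[
\partial_s(H_0,H_1,H_2,H_3)=(H_1,H_2,H_3,H_3).
\]
In the coordinates $(H_0-H_3,\,H_1-H_3,\,H_2-H_3,\,H_3)$ its matrix has $\ell^1$ norm one. In these coordinates Proposition~\ref{p:CK} applies with $r_0=\delta$ and
\[
\vartheta=\ue^s,\qquad B=C(\ue^s+T_0^{-1}),\qquad A=1+B,\qquad R=C(T_0^{-2}\ue^s+T_0^{-1}\ue^{2s}),
\]
where $C$ does not depend on $\delta$ or $s_0$. We have $\int B\le C(\ue^{-s_0}+\delta^{3/2})$, which is at most $\delta/2$ once $\delta$ is small and $s_0$ is large. Also $\int\ue^{-s}R=O(1/T_0)$. Hence $\|H\|_{\delta/2}=o(\ue^s)$ uniformly in this range.

\emph{Step 5: the fully nonlinear range.} Let $s\in[-s_0,-s_1]$. Choose $\delta_1\le\delta/4$ so that $|q|\le\ue^{-s_1/2}$ for $|y|,|\eta|\le4\delta_1$. Then $\tilde G$ and its derivatives are bounded. Apart from terms of size $O(1/T_0)$, tangential derivatives appear only in the last equation of \eqref{G}, and they act only on $G_0$ and $G_2$. In the coordinates $(H_0,H_1,H_2,H_3/K)$ we may therefore take, for large $T_0$,
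\[
\vartheta=1/K,\qquad A=CK,\qquad B=C/K,\qquad R=C/T_0 ,
\]
with $C$ independent of $K$. We choose $K$ so that $Cs_0/K\le\delta_1$ and apply Proposition~\ref{p:CK} with $r_0=2\delta_1$. This gives $\|H\|_{\delta_1}=o(1)$, and \eqref{profile} follows.\eop

We can now state the main result.

\begin{theorem}\label{t:main}
Let $\psi$ be the stream function of a nondegenerate solution of the NSE on $\mathbb T^2$, and let $\kappa$ be one of its slowest wave vectors. There are an integer $\alpha\neq0$, a constant $c_*>0$ and points $z(t)\in\mathbb C^2$, with $|\im z(t)|$ of order $t$, such that
\begin{equation}
F_t(\tau):=\frac{\alpha}{|\kappa|^2c_*^2t^2}\;\psi\Big(z(t)+\frac{2\pi\tau}{\alpha}\,\kappa^\perp,\ t\Big)\longrightarrow E_2(\tau)\qquad(t\to\infty),
\label{limit}
\end{equation}
uniformly on compact subsets of $\im\tau>0$. For $\tau$ in any such set and $t$ large, the Fourier series of $\psi$ converges absolutely at, and near, the points in \eqref{limit}.
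\end{theorem}

For a shear flow $F_t$ is constant, and for a single shell it stays in a finite-dimensional space of entire functions. So the degenerate flows are exactly the exceptions.

\begin{corollary}\label{c:wall}
Let $\mathcal D$ be a disc centered at any point of the real axis. Fix three distinct values on the Riemann sphere and an integer $J$. For all large $t$, either $F_t$ has no meromorphic continuation to $\mathcal D$, or its continuation takes one of the three values more than $J$ times in $\mathcal D$.
\end{corollary}

\pf{Proof of Corollary~\ref{c:wall}} Suppose that this fails along a sequence of times tending to infinity. Along a subsequence, the at most $3J$ points where the three values are taken converge. Choose a smaller disc, centered on the real axis, whose closure avoids their limits. By Montel's theorem a further subsequence converges in this disc, and its limit is a meromorphic continuation of $E_2$. This is impossible, because $|E_2(r+\ui\epsilon)|\to\infty$ as $\epsilon\to0^+$ at every rational $r$.\eop

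\pf{Proof of Theorem~\ref{t:main}} Let $T=T_0=\Lambda t$ and $\alpha=a\Lambda$, and define $c_*$ by $\lambda_0=c_*t$. Let $z(t)$ be the point $X=X_0$, $y=0$ on the crest $\theta_0$. On the line in \eqref{limit} we have $\ue^Y=\lambda_0^2/a$ and $q=\ue^{2\pi\ui\tau}$. Thus \eqref{limit} is the case $l=0$ of \eqref{profile}.

It remains to identify the continuation with the sum of the Fourier series. Fix $s_1>0$ and consider the translates of the real torus
\[
\mathcal T_s=\{\re y=0,\ \ \re a(X-X_0)=s\}.
\]
Let $\epsilon>0$ be small. By \eqref{gap} and Proposition~\ref{p:valid}, $\psi$ continues through whole tori up to $\mathcal T_s$ for $-\delta'T_0\le s\le-\epsilon T_0$.

Now let $-\epsilon T_0\le s\le-s_1$. Within distance $\delta_1$ of a crest, $\re S=s-2\lambda_0(1-\cos(|y|/2))$ lies in $[-\delta'T_0,-s_1]$, so Proposition~\ref{p:profile} applies. At distance at least $\delta_1/2$ from the crests, \eqref{offcrest} persists for $\xi$ near $\xi_*$, by \eqref{cone}. If $\epsilon$ is small enough, Proposition~\ref{p:valid} applies there and gives
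\begin{equation}
\psi=\ue^Y+O(\ue^{-cT_0}).
\label{away}
\end{equation}
On the overlaps both functions are continuations in $X$ of the same function, so they agree.

Hence $\psi$ is holomorphic and periodic near a continuous family of tori joining the real torus to $\mathcal T_{-s_1}$. By Cauchy's theorem its Fourier coefficients can be computed on any of these tori, and its Fourier series converges absolutely near each of them.\eop

\section{Law of decay of the Fourier coefficients}
\label{s:fourier}

In this section we assume that the components of $\kappa$ are coprime. This is automatic when $\Lambda$ is square-free, and in particular in the generic case $\Lambda=1$. The torus then carries a single crest.

\begin{theorem}\label{t:fourier}
In the setting of Theorem~\ref{t:main}, let $\kappa$ be primitive. Choose $k=k(t)\in\mathbb Z^2$ with $k\cdot\kappa^\perp=\alpha$ and $k=c_*t\,\kappa+O(1)$. Then for every fixed integer $n\ge1$, as $t\to\infty$,
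\begin{equation}
\hat\psi(nk,t)=M(k)\,\frac{\sigma(n)+o(1)}{\sqrt n}\;\ue^{-\ui nk\cdot z(t)},\qquad
M(k)=-\frac{24}{\sqrt\pi}\,\frac{|\kappa|^{1/2}|k|^{3/2}}{k\cdot\kappa^\perp}.
\label{law}
\end{equation}
\end{theorem}

Eliminating $z(t)$ leaves relations between Fourier coefficients of the real flow which contain no adjustable constant.

\begin{corollary}
For these wave vectors,
\[
M(k)^{n-1}\,\frac{\hat\psi(nk,t)}{\hat\psi(k,t)^n}\longrightarrow\frac{\sigma(n)}{\sqrt n},
\qquad\text{and in particular}\qquad
\frac{\hat\psi(k,t)\,\hat\psi(3k,t)}{\hat\psi(2k,t)^2}\longrightarrow\frac{8}{9\sqrt3}.
\]
\end{corollary}

\pf{Proof of Theorem~\ref{t:fourier}} The vector $k$ has exponents $a$ and $b=\lambda_0+O(1)$. The number $\hat\psi(nk,t)\ue^{\ui nk\cdot z(t)}$ is the mean of $\psi\,\ue^{-na(X-X_0)-nby}$ over the torus $\mathcal T_{-1}$. Since $\kappa$ is primitive, this torus is swept once by the closed lines $y=\ui\theta$, $-\pi<\theta\le\pi$.

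We first average over these lines, which removes the shear $\ue^Y$. For $|\theta|>\delta_1$ the result is exponentially small, by \eqref{away}. For $|\theta|\le\delta_1$, by \eqref{profile}, it equals
\[
\frac{\lambda_0^2}{a}\,\ue^{y-nby}\Big(-24\,\sigma(n)\,\ue^{2n(\lambda-\lambda_0)-7ny/4}+o\big(|\ue^{2(\lambda-\lambda_0)}|\big)\Big).
\]
We have $\re(\lambda-\lambda_0)\le-c\lambda_0\theta^2$ and
\[
2(\lambda-\lambda_0)-by=-\lambda_0\theta^2/4+O\big(|\theta|+\lambda_0|\theta|^3\big).
\]
By dominated convergence in the variable $\lambda_0^{1/2}\theta$, the mean over $\theta$ is
\[
-\frac{24\lambda_0^2}{a}\,\frac{\sigma(n)+o(1)}{\sqrt{\pi n\lambda_0}} .
\]
Since $\lambda_0\sim|k|/|\kappa|$ and $a=k\cdot\kappa^\perp/|\kappa|^2$, this is \eqref{law}.\eop

\noindent\textit{Remark 4.1}\quad The dominant balance argument of \cite{BFPRT} attributes a Fourier mode to the interaction of two modes of half its wave vector. Here all splittings $n=j+(n-j)$ contribute at the same order in $t$, with both signs. Their balance is the coefficient form of \eqref{chazy}, namely the classical identity of van der Pol and Touchard
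\[
n^2(n-1)\,\sigma(n)=12\sum_{j=1}^{n-1}\big(5j(n-j)-n^2\big)\,\sigma(j)\,\sigma(n-j).
\]

\section{The case of the 3D Navier--Stokes equations}
\label{s:3d}

Let $u$ be a Leray--Hopf solution on $\mathbb T^3$ with zero mean, and let $\omega_3=\partial_1u_2-\partial_2u_1$. We shall see that the limits
\begin{equation}
\lim_{t\to\infty}\ue^{t}\,\hat\omega_3\big((1,0,0),t\big),\qquad
\lim_{t\to\infty}\ue^{2t}\,\hat\omega_3\big((1,1,0),t\big)
\label{cond}
\end{equation}
exist. The idea is to move in an imaginary direction in which only a planar quadrant of modes survives. Reductions of this kind have been used for the Euler equations at short times \cite{PMFB}, and solutions with one-sided spectra appear in \cite{Caf,LS,BFPRT}.

Let $|k|_1=\sum|k_i|$, and let $\mathcal Q$ be the set of nonzero $k\in\mathbb Z^3$ with $k_1,k_2\ge0$ and $k_3=0$. Since $|k|^2\ge|k|_1$ on the lattice, every term $(k,n)$ of \eqref{FS} has $n\ge|k|_1\ge k_1+k_2$. The terms with $n=k_1+k_2$ have $k\in\mathcal Q$ and obey a closed recursion. Their horizontal components solve the 2D equations, with a stream function
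\begin{equation}
V(z,t)=\sum_{k\in\mathcal Q}v_k\,\ue^{\ui k\cdot z-(k_1+k_2)t},
\label{V}
\end{equation}
and their vertical component is a passive scalar.

The divisor $|k|^2-k_1-k_2$ in this recursion vanishes only for $(k_1,k_2)=(1,0)$, $(0,1)$ and $(1,1)$. The horizontal source at $(1,1)$ is zero, since planar modes of equal length do not interact. Hence the $v_k$ are constants, and the limits \eqref{cond} are $-v_{(1,0)}$ and $-2v_{(1,1)}$. For the other $k$ we have $|k||v_k|\le C\sum_{k'+k''=k}|k'||v_{k'}|\,|k''||v_{k''}|$, which implies $|v_k|\le C^{|k|}$.

The vertical coefficients have degree at most one in $t$. Let $w_k$ be the coefficient of $t$ in them. For large $k$,
\begin{equation}
|w_k|\le\frac C{|k|}\sum_{k'+k''=k}|k'||v_{k'}||w_{k''}| .
\label{wk}
\end{equation}
We set $v_k=w_k=0$ outside $\mathcal Q$, $u_H=(u_1,u_2)$, $k^\perp=(-k_2,k_1)$ and $k_i^+=\max\{k_i,0\}$.

\begin{proposition}\label{p:3d}
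Let $\ell\in\mathbb R^2$ be such that $\sum_{\mathcal Q}|k||v_k|\ue^{\ell\cdot k}<\infty$. Then, as $t\to\infty$,
\[
\sum_{k\in\mathbb Z^3}\ue^{(\ell_1+t)k_1^++(\ell_2+t)k_2^+}\,\big|\hat u_H(k,t)-\ui k^\perp v_k\,\ue^{-(k_1+k_2)t}\big|\longrightarrow0 .
\]
\end{proposition}

\pf{Proof} Summing \eqref{wk} over $K\le|k|_1\le J$, with $K$ large and $J$ arbitrary, shows that
\[
B_0=\sum\ue^{\ell\cdot k}\big(|k||v_k|+|w_k|\big)<\infty .
\]

Next we repeat Step~1 of Proposition~\ref{p:valid} with the weight $\exp\big((t-t_0-2\ln(t/t_0))|k|_1\big)$, and with the factor $|k|_1$ in $\cN_1$. This gives $\cN'\le(\cN-2/t)\cN_1$. For large $t_0$ we have $t_0\cN(t_0)<1$, and $t\cN$ is then nonincreasing. Hence
\begin{equation}
|\hat u(k,t)|\le\big(Ct^2\ue^{-t}\big)^{|k|_1}.
\label{apriori}
\end{equation}

Let $t_1$ be large, $I=[t_1-3\ln t_1,\,t_1]$, and $\tilde u=(u_1,u_2,u_3/t_1)$. Put
\[
W_k(t)=\exp\sum_{i=1,2}(\ell_i+2t-t_1)k_i^+,\qquad Z_k=\sup_{t\in I}W_k(t)\,|\hat{\tilde u}(k,t)| .
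\]
The weight is submultiplicative. By \eqref{apriori}, $\sum W_k|\hat u|=o(1)$ at the left end of $I$. Fix a large $K$, and call $k$ \emph{high} if $|k|\ge K+t_1^{3/4}|k_3|$ and \emph{low} otherwise.

For low modes with $k_3\ne0$, \eqref{apriori} gives $Z_k\le(Ct_1^2)^{|k|_1}\ue^{-t_1|k_3|/2}$, and the sum of these is $o(1)$. The low modes with $k_3=0$ form a fixed finite set. By \eqref{FS} they contribute at most $B_0+o(1)$ to $\sum Z_k$.

For the high modes we write the nonlinear term in divergence form. The Leray projection of a unit vertical vector has a horizontal part of length at most $|k_3|/|k|$. So the nonlinear term in the equation for $\hat{\tilde u}(k)$ is bounded by
\[
C\,\frac{(|k|+t_1|k_3|)^2}{|k|}\,\big(|\hat{\tilde u}|*|\hat{\tilde u}|\big)(k).
\]
For high $k$ the factor in front is at most $C(K^{-1}+t_1^{-1/4})|k|^2$. Also $\partial_t\ln W_k\le|k|^2/2$. Duhamel's formula therefore gives, for large $t_1$,
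\[
\sum_{k\ \rm high}Z_k\le o(1)+\frac CK\Big(\sum_kZ_k\Big)^2 .
\]

These estimates hold equally with $\min\{W_k,J\}$ in place of $W_k$, which makes the sums finite, and on every initial subinterval of $I$. A continuity argument shows that $\sum Z_k\le B_0+1$ when $K$ and $t_1$ are large. The high modes thus contribute at most $C(B_0+1)^2/K+o(1)$. At $t=t_1$, the terms of the asserted sum with $k_3=0$ and $|k|<K$ tend to zero, by \eqref{FS}. We conclude by letting $t_1\to\infty$ and then $K\to\infty$.\eop

\begin{theorem}\label{t:3d}
Let $u$ be a Leray--Hopf solution on $\mathbb T^3$, with zero mean, for which both limits \eqref{cond} are nonzero. There are integers $\lambda(t)\to\infty$ and points $z(t)\in\mathbb C^3$ such that
\[
\lambda(t)^{-3}\,u_2\big(z(t)+(0,2\pi\tau,0),\,t\big)\longrightarrow\frac1{2\pi}\frac{dE_2}{d\tau}
\]
uniformly on compact subsets of $\im\tau>0$. The Fourier series of $u_2$ converges absolutely at these points for large $t$. With $k=(\lambda(t),1,0)$ we have, for every fixed $n\ge1$,
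\[
\hat u_2(nk,t)=-\frac{24\,\ui}{\sqrt\pi}\,\lambda(t)^{5/2}\sqrt n\,\big(\sigma(n)+o(1)\big)\,\ue^{-\ui nk\cdot z(t)} .
\]
The hypothesis holds on an open dense subset of $\mathcal R$.
\end{theorem}

\pf{Proof} We apply Sections~\ref{s:exp}--\ref{s:fourier} to the complex 2D solution $V$, with $\kappa=(1,0)$ and $\Lambda=1$. Its expansion is the convergent series \eqref{V}, and Step~1 of Proposition~\ref{p:valid} follows from $|v_k|\le C^{|k|}$.

We only have to replace Proposition~\ref{p:primary}. The terms of $V$ have $\gamma=a=k_2$ and $b=k_1$. For $m=(1,1)$ there is no source, and the coefficient $f_{m,1}$ is nonzero because $v_{(1,1)}\neq0$. So the recursion \eqref{ladder} does not terminate, and $m$ is primary. Since $\rho_m(\xi)=k_2^{1/2}(1-\xi)/2$, it is the index $m_*$. Thus $\alpha=1$.

Now $V(z,t)=V(z+\ui t(1,1),0)$, and the second component of its velocity is $\ui\partial_YV=\ui\Psi_1+\partial_XV$. In the region of \eqref{profile} the last term is $O(\lambda_0^2)$. By \eqref{profile} and Theorems~\ref{t:main} and~\ref{t:fourier}, both asserted limits hold for the velocity of $V(\cdot,0)$, at suitable points $z_\lambda$, as the integer $\lambda=\lambda_0$ tends to infinity. The Fourier series of this velocity converges absolutely at $z_\lambda+(0,2\pi\tau)$ for $\im\tau\ge\epsilon_\lambda$, where $\epsilon_\lambda\to0$.

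For each fixed large $\lambda$, Proposition~\ref{p:3d} shows that $u_H(\,\cdot-\ui t(1,1,0),t)$ converges to this velocity, locally uniformly on that half-plane and coefficient by coefficient. It suffices to let $\lambda(t)$ tend to infinity slowly enough and to put $z(t)=(z_{\lambda(t)},0)-\ui t(1,1,0)$.

Finally, the limits \eqref{cond} are linear functions of the normalization map, so they are real analytic on $\mathcal R$. Neither vanishes identically, as shear flows show. The set $\mathcal R$ is connected, because every trajectory in it tends to zero. Hence the union of their zero sets is closed and nowhere dense in $\mathcal R$.\eop

\section{Conclusions}
\label{s:concl}

Ordinary viscosity produces a universal nonlinear structure in complex space. It appears in every nondegenerate 2D flow and in generic global 3D flows. The initial data and the viscosity determine where it sits and its scale, but its shape is always given by $E_2$. Along the harmonics of Theorem~\ref{t:fourier}, the prefactor of the exponential decay is an arithmetic function of $n$ and not a power law.

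Several questions remain open. The first is whether the natural boundary is present at finite times. Corollary~\ref{c:wall} excludes a meromorphic continuation of bounded valence near any point of the limiting boundary, but it allows continuations that oscillate more and more wildly. A version of \eqref{law} uniform in $n$ would at least place true singularities there. Second, in three dimensions we have no rate for $\lambda(t)$, and we have not described the flows for which a limit in \eqref{cond} vanishes. Third, our results concern the final period of decay. Whether the same profile occurs in forced turbulence is unknown. The ratio $8/(9\sqrt3)$ of Section~\ref{s:fourier} offers a first test for high-precision spectral simulations.

\end{document}
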